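\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\Kb}{{\overline K}}
\newcommand{\sA}{\mathscr A}\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
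\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\begin{document}
\title{Families of uniruled varieties and their rational quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kebekus and Kov\'acs bounded the variation of a smooth family of canonically polarized varieties over a surface in terms of the logarithmic Kodaira dimension of the base. Their bound is now known over any base for fibers with good minimal models, which are never uniruled. We extend it to uniruled fibers. In any smooth projective family, it holds for the variation of the maximal rationally connected quotient, provided that this quotient has a good minimal model. If the quotient is of general type and the rationally connected fibers have dimension at most two, it holds for the full birational variation. The number two is optimal.
\end{abstract}
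\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By work of Parshin and Arakelov on Shafarevich's conjecture, a smooth family of curves of genus at least two can vary over a curve only if that curve is hyperbolic. Kebekus and Kov\'acs \cite{KK08} found the analogue for a smooth family $f^\circ$ of canonically polarized varieties over a surface $S^\circ$: either $\kappa(S^\circ)=-\infty$ and $\Var(f^\circ)<\dim S^\circ$, or $\Var(f^\circ)\le\kappa(S^\circ)$. They conjectured this for all bases.

The conjecture was proved for threefold bases in \cite{KK10}, for maximal variation by Campana and P\u aun \cite{CP19}, building on Viehweg and Zuo \cite{VZ02}, and in general by Taji \cite{Taj16}. Following Popa and Schnell \cite{PS17}, Taji \cite{Taj20} extended it to all fibers with a good minimal model. The recent preprints \cite{OAI26} prove inequalities that relate variation to Kodaira dimensions. None of these results bounds variation when the fibers are uniruled. For such fibers the closest work we know is that of Church \cite{Chu24}. It describes the rational quotient of a variety with nowhere vanishing $1$-forms, and so applies to families over abelian varieties.

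We use the following notions. Let $S^\circ$ be a smooth quasi-projective complex variety and $S$ a smooth projective compactification with simple normal crossing (snc) boundary $D$. Put $K=\C(S)$, and recall that $\kappa(S^\circ)=\kappa(K_S+D)$.

\begin{defn}
For a variety $Z$ over $\Kb$, let $\Var(Z)$ be the least transcendence degree over $\C$ of a subfield of $\Kb$ over which some variety birational to $Z$ is defined.

Let $f^\circ:X^\circ\to S^\circ$ be smooth and projective with connected fibers, and let $X_\Kb\dashrightarrow R$ be the maximal rationally connected fibration of its geometric generic fiber. We call $R$ the \emph{rational quotient}, and set
$$\Var(f^\circ):=\Var(X_\Kb),\qquad \Var^+(f^\circ):=\Var(R).$$
\end{defn}

The variety $R$ is not uniruled \cite{GHS03}. If the fibers are not uniruled, then $\Var^+(f^\circ)=\Var(f^\circ)$.

\begin{defn}[Campana]
The variety $S^\circ$ is \emph{special} if $\kappa(\sL)<q$ for every $q>0$ and every invertible $\sL\subset\Omega^q_S(\log D)$.
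\end{defn}

\subsection{Statement of the main results}

\begin{thm}\label{thm:main}
Let $f^\circ:X^\circ\to S^\circ$ be a smooth projective morphism with connected fibers, whose rational quotient $R$ has a good minimal model.
\begin{enumerate}
\item If $S^\circ$ is special, then $\Var^+(f^\circ)=0$.
\item If $\kappa(S^\circ)=-\infty$, then $\Var^+(f^\circ)<\dim S^\circ$.
\item If $\kappa(S^\circ)\ge0$, then $\Var^+(f^\circ)\le\kappa(S^\circ)$.
\end{enumerate}
\end{thm}

For fibers that are not uniruled this is Taji's theorem. The general case is not a formal consequence of it, because we have no smooth family over $S^\circ$ whose fibers are the rational quotients. We use only that $R$ is dominated by a smooth family, see Theorem~\ref{thm:dom}.

\begin{rem}
The hypothesis on $R$ holds if $R$ is of general type \cite{BCHM10} or if $\dim R\le3$, and hence for all uniruled fibers of dimension at most four. Good minimal models are announced in all dimensions in \cite[Thm.~1.1]{HJL26}. Granting that preprint, which we do not use, Theorem~\ref{thm:main} holds for every smooth projective family with connected fibers.
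\end{rem}

One would like to replace $\Var^+$ by $\Var$. For $R$ of general type, we determine the relative dimensions in which this is possible.

\begin{thm}\label{thm:full}
If $R$ is of general type and $\dim X_\Kb-\dim R\le2$, then the three statements of Theorem~\ref{thm:main} hold with $\Var(f^\circ)$ in place of $\Var^+(f^\circ)$.
\end{thm}

\begin{thm}\label{thm:sharp}
For every $d\ge3$ there is a smooth projective family over $\A^1$ with $R$ a surface of general type, $\dim X_\Kb-\dim R=d$, and $\Var(f^\circ)=1$.
\end{thm}

This family and its restriction to $\A^1\setminus\{0\}$ violate all three statements for $\Var$.

\subsection{Outline of the paper}

Part~1 gives a criterion for $S^\circ$ not to be special that can be checked at one divisor of the base at a time. The descent to an orbifold base in Section~\ref{sec:tensors} follows Jabbusch--Kebekus \cite{JK11} and Taji \cite{Taj16,Taj20}. Section~\ref{sec:hodge} adapts the comparison of Higgs sheaves due to Viehweg and Zuo \cite{VZ02}.

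In Part~2 we apply the criterion twice, using Viehweg's fiber products and cyclic covers. In both cases the forms involved need not have top degree on the fibers of $f^\circ$. Section~\ref{sec:quot} treats forms pulled back from $R$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:gt} restricts such forms to the critical locus of the map to $R$ and proves Theorem~\ref{thm:full}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\part{TECHNIQUES}

\section{Tensors on finite covers of the base}\label{sec:tensors}

For a finite extension $K\subset K'\subset\Kb$, let $\gamma:S'\to S$ be the normalization of $S$ in $K'$, and put $\sG:=\gamma^*\Omega^1_S(\log D)$. At the generic point of a prime divisor $P\subset S'$ there is a natural map $\sG\to\Omega^1_{S'}(\log P)$. It is an isomorphism if $\gamma(P)\subset D$.

Throughout Part~1, $\C\subset L\subset\Kb$ is an algebraically closed subfield of transcendence degree $v>0$, and $\Omega_L:=\Omega^1_{L/\C}$.

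\begin{defn}
A \emph{model} of $L$ is a smooth projective variety $M$ of dimension $v$ with an embedding $\C(M)\subset L$. For $K'\supset\C(M)$, let $\rho:S'\dashrightarrow M$ be the induced map. The model is \emph{high} if, for all such $K'$, every prime divisor of $S'$ has image of codimension at most one in $M$.
\end{defn}

\begin{lem}\label{lem:high}
Every model becomes high after a birational modification. If $M_1\to M$ is a morphism of models and $M$ is high, then so is $M_1$.
\end{lem}
\begin{proof}
The image of a divisor in $M_1$ dominates its image in $M$, which gives the second statement. For the first it suffices to consider $K'=K\cdot\C(M)$. Only finitely many prime divisors $P\subset S'$ map to codimension $\ge2$. By Abhyankar's inequality, the restriction of $\ord_P$ to $\C(M)$ has a residue field of transcendence degree $v-1$. It therefore belongs to a divisor on a modification of $M$ \cite[2.45]{KM98}. Take a smooth model dominating these modifications.
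\end{proof}

Let $B$ be smooth and projective, and let $\Delta=\sum(1-1/m_i)Q_i$ have snc support, with $m_i\in\mathbb N\cup\{\infty\}$. On an adapted finite cover $\pi:B'\to B$ one has the orbifold cotangent bundle $\pi^*\Omega^1(B,\Delta)$. In coordinates with $Q_i=\{t_i=0\}$ it is generated by the forms $t_i^{1/m_i}dt_i/t_i$, where $m_i=1$ for the remaining coordinates.

\begin{fact}[{\cite[Thm.~7.11]{CP19}}]\label{fact:CP}
If $\sA$ is a big line bundle on $B$ and $\pi^*\sA$ maps non-trivially to a tensor power of $\pi^*\Omega^1(B,\Delta)$, then $K_B+\Delta$ is big.
\end{fact}

\begin{prop}\label{prop:descent}
Let $\Xi\subset\Omega_L^{\otimes N}$ be a finite-dimensional complex subspace that spans a line over $L$, and whose ratios contain a transcendence basis of $L$. Assume that for some finite Galois extension $K'/K$, all elements of $\Xi$ are regular sections of $\sG^{\otimes N}$ on $S'$. Then there is an invertible $\sL\subset\Omega^q_S(\log D)$ with $\kappa(\sL)\ge q\ge v$.
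\end{prop}
\begin{proof}
\emph{Step 1: Norms.} For $\xi\in\Xi$, let $\Nm\xi$ be the symmetrized tensor product of its Galois conjugates. It is a regular section of a tensor power of $\Omega^1_S(\log D)$, non-zero if $\xi\neq0$. Fix $\xi_0\ne0$. Let $K_0$ be the algebraic closure in $K$ of the field generated by all $\Nm\xi/\Nm\xi_0$, and let $t_1,\dots,t_q$ be a transcendence basis of $K_0$.

For $c\in\C$, the ratio $\Nm(c\xi_0-\xi)/\Nm\xi_0$ is the value at $c$ of the characteristic polynomial of $\xi/\xi_0$. That polynomial thus has coefficients in $K_0$. Hence all conjugates of $L$ are algebraic over $K_0$, and $q\ge v$. It also follows that $\Nm\xi$ is a tensor in the $dt_i$ whose coefficients lie in $K$ and are algebraic over $K_0$. So $\Nm\xi$ is defined over $K_0$.

\emph{Step 2: The orbifold base.} Choose a high model $B$ with $\C(B)=K_0$, and let $\mu:S\dashrightarrow B$ be the induced map. For a prime divisor $Q\subset B$, let $m(Q)$ be the minimum of $\ord_P\mu^*Q$ over the prime divisors $P\not\subset D$ of $S$ that dominate $Q$. Put $m(Q)=\infty$ if there is none. Almost all $m(Q)$ equal $1$. Set $\Delta=\sum(1-1/m(Q))Q$. As $B$ is high, exceptional divisors over $B$ have $m=\infty$. After a log resolution we may therefore assume that $\Delta$ has snc support.

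We claim that $\Nm\xi$ is a regular orbifold tensor. It suffices to check this at a general point of each $Q$. If $m(Q)<\infty$, choose $P$ attaining the minimum. Near a general point of $P$, the orbifold generators pull back to part of a basis of $\Omega^1_S$. If $m(Q)=\infty$, choose any divisor $P$ dominating $Q$ on a modification of $S$. Then the generators pull back to part of a basis of $\Omega^1(\log P)$, and $\Nm\xi$ is logarithmic along $P$. In both cases the coefficients of $\Nm\xi$ have no pole along $P$, and hence none along $Q$.

The ratios $\Nm\xi/\Nm\xi_0$ generate a rank-one subsheaf of $\C(B)$ whose reflexive hull $\sA$ is big. Multiplication by $\Nm\xi_0$ gives a map as in Fact~\ref{fact:CP}. Thus $K_B+\Delta$ is big.

\emph{Step 3: Back to $S$.} For $l$ divisible, sections of $l(K_B+\Delta)$ pull back to regular sections of $\Omega^q_S(\log D)^{\otimes l}$. Along $D$ this holds because they are logarithmic. Any other prime divisor $P$ dominates either $B$, or a divisor $Q$ with $\ord_P\mu^*Q\ge m(Q)$. The saturation $\sL$ of $\mu^*\omega_B$ in $\Omega^q_S(\log D)$ therefore has $\kappa(\sL)\ge q$.
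\end{proof}

\section{A Hodge-theoretic criterion}\label{sec:hodge}

Given a prime divisor $P\subset S'$, we write $T$ for a smooth affine neighborhood of its generic point, in which $P$ is smooth with equation $z$. We shrink $T$ freely.

A projective surjection $h:W\to T$ from a smooth variety is \emph{log smooth} if it is smooth over $T\setminus P$ and $h^{-1}(P)$ has snc support, with strata smooth over $P$. This can always be achieved by resolving and shrinking $T$. We then have an exact sequence of vector bundles
\begin{equation}\label{eq:log}
0\to h^*\Omega^1_T(\log P)\to\Omega^1_W(\log)\to\Omega^1_{W/T}(\log)\to0 .
\end{equation}
Any exact sequence of bundles $0\to\sE'\to\sE\to\sF\to0$ induces a filtration on $\bigwedge^p\sE$. Its first two quotients are $\mathrm{gr}^0=\bigwedge^p\sF$ and $\mathrm{gr}^1=\sE'\otimes\bigwedge^{p-1}\sF$.

\begin{fact}[\cite{Kat72,Ste77}]\label{fact:St}
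The sheaves $R^qh_*\Omega^{n-q}_{W/T}(\log)$ are the graded pieces of the Deligne extension of $R^nh_*\C$ with residues in $[0,1)$. The Higgs field is the connecting map of the extension of $\mathrm{gr}^0$ by $\mathrm{gr}^1$ induced by \eqref{eq:log}.
\end{fact}

\begin{fact}[\cite{Zuo00,PW16}]\label{fact:Zuo}
Let $(E,\theta)$ be the graded Deligne extension of a polarized variation of Hodge structure with unipotent monodromy along an snc divisor in a projective manifold. Let $\sN$ be the kernel of $\theta$ on a graded piece. Then for $H$ ample and $\alpha>0$, there is $\beta>0$ such that $(\Sym^{\alpha\beta}\sN^\vee)^{\vee\vee}\otimes H^\beta$ is generically generated by global sections.
\end{fact}

Let $Y$ be a connected smooth projective $n$-fold over $L$, and let
$$0\neq\omega\in\Omega_L^{\otimes j}\otimes_LH^0(Y,\Omega^n_{Y/L}),\qquad j\ge0.$$
Let $a\ne0$ be a rational section of a big line bundle $\sA$ on a model $M$. Take $K'$ so large that these data are defined over it, and put $\omega_P:=z^{-\ord_P\rho^*a}\,\omega$.

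\begin{defn}\label{def:lift}
We say that $\omega_P$ \emph{lifts} if there are
\begin{enumerate}
\item a log smooth $h:W\to T$ whose generic fiber maps onto $Y_{K'}$, and
\item an exact sequence of bundles $0\to h^*\sG\to\sE\to\sF\to0$ on $W$, with a morphism to \eqref{eq:log} that is the natural map on the left,
\end{enumerate}
such that the pull-back of $\omega_P$ is the image of a regular section of $h^*\sG^{\otimes j}\otimes\bigwedge^n\sF$.
\end{defn}

\begin{prop}\label{prop:crit}
Assume that $\omega_P$ lifts for all sufficiently large $K'$ and all prime divisors $P\subset S'$. Then there is an invertible $\sL\subset\Omega^q_S(\log D)$ with $\kappa(\sL)\ge q\ge v$.
\end{prop}
\begin{proof}
Replace $M$ by a generically finite cover, and pull back $\sA$ and $a$. By Lemma~\ref{lem:high} and Kawamata's covering trick, we may assume that $M$ is high and that $Y$ spreads out to a smooth projective family off an snc divisor, with unipotent local monodromy on $H^n$. Let $(E=\bigoplus E^{n-k,k},\theta)$ be the graded Deligne extension.

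Choose $k$ maximal such that $\theta^k\omega\in\Omega_L^{\otimes(j+k)}\otimes E^{n-k,k}$ is non-zero. Let $\sN$ be the kernel of $\theta$ on $E^{n-k,k}$. Then $\theta^k\omega\otimes a^{-1}$ defines a non-zero rational homomorphism
$$\varphi:\sN^\vee\dashrightarrow(\Omega^1_M)^{\otimes(j+k)}\otimes\sA^{-1}.$$
Fix $H$ ample, and $\alpha$ such that $\sA^\alpha\otimes H^{-1}$ defines a birational map. By Fact~\ref{fact:Zuo}, some $(\Sym^{\alpha\beta}\sN^\vee)^{\vee\vee}\otimes H^\beta$ has a section $u$ not killed by $\Sym^{\alpha\beta}\varphi$. Set
$$\Xi:=\bigl\{\,b\cdot(\Sym^{\alpha\beta}\varphi)(u)\;:\;b\in H^0(M,\sA^{\alpha\beta}\otimes H^{-\beta})\bigr\}\subset\Omega_L^{\otimes(j+k)\alpha\beta}.$$

Take $K'$ large and Galois. To apply Proposition~\ref{prop:descent}, we must check that $\Xi$ is regular along each $P\subset S'$. As $M$ is high, $\sN\subset E$ is a subbundle near the generic point of $\rho(P)$. So it suffices to show that
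\begin{equation}\label{eq:goal}
\theta^k\omega_P\in H^0\bigl(T,\ \sG^{\otimes(j+k)}\otimes\rho^*E^{n-k,k}\bigr).
\end{equation}

Take $W$ and $\sF$ as in Definition~\ref{def:lift}, and put $E_W^{n-q,q}=R^qh_*\Omega^{n-q}_{W/T}(\log)$. By Fact~\ref{fact:St}, the connecting maps form commutative squares
$$\begin{array}{ccc}
R^qh_*\bigwedge^{n-q}\sF&\longrightarrow&\sG\otimes R^{q+1}h_*\bigwedge^{n-q-1}\sF\\
\downarrow&&\downarrow\\
E_W^{n-q,q}&\xrightarrow{\ \theta\ }&\Omega^1_T(\log P)\otimes E_W^{n-q-1,q+1}.
\end{array}$$
Applying them $k$ times to the lift of $\omega_P$ proves \eqref{eq:goal} with $E_W$ in place of $\rho^*E$.

Over $T\setminus P$, pull-back embeds the variation of Hodge structure of $Y$ into that of $W$, and a polarization splits the embedding. By unipotency and the nilpotent orbit theorem, the graded Deligne extension of this summand is $\rho^*E$. Thus $\rho^*E$ is a direct summand of $E_W$ on all of $T$, and \eqref{eq:goal} follows.
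\end{proof}

\part{PROOFS OF THE MAIN THEOREMS}

\section{Setup of notation and reduction to special bases}

We keep the notation of the introduction, and write $X^r$ for the $r$-fold fiber product of $X^\circ$ over $S^\circ$.

\begin{construction}\label{con:seq}
We will use the following sequences in Definition~\ref{def:lift}. If $\gamma(P)\subset D$, we take \eqref{eq:log} itself. Otherwise we assume $\gamma(T)\subset S^\circ$, choose $W$ with an $S^\circ$-morphism $W\to X^r$, and pull back
$$0\to\Omega^1_{S^\circ}\otimes\O_{X^r}\to\Omega^1_{X^r}\to\Omega^1_{X^r/S^\circ}\to0.$$
This is a sequence of vector bundles because $f^\circ$ is smooth.
\end{construction}

\begin{fact}[\cite{Cam11}]\label{fact:Cam}
Varieties with $\kappa(S^\circ)=0$ are special, and so are connected finite \'etale covers of special varieties. If $S^\circ$ is not of log general type, then $S$ has an almost holomorphic fibration, the core, whose very general fiber meets $S^\circ$ in a special variety of positive dimension.
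\end{fact}

\begin{lem}\label{lem:red}
In Theorems~\ref{thm:main} and~\ref{thm:full}, statement (1) implies (2) and (3).
\end{lem}
\begin{proof}
Let $S\dashrightarrow I$ be the logarithmic Iitaka fibration if $\kappa(S^\circ)\ge0$, and the core otherwise. Resolve it and pull back the family. The very general fiber of $S^\circ\to I$ is then special. A suitable isomorphism $\overline{\C(I)}\cong\C$ identifies the geometric generic fiber with a very general one. Apply (1) over the ground field $\overline{\C(I)}$, which leaves $X_\Kb$ and $R$ unchanged. It shows that $R$, respectively $X_\Kb$, is birational to a variety defined over $\overline{\C(I)}$. Its variation is thus at most $\dim I$.
\end{proof}

\section{The variation of the rational quotient}\label{sec:quot}

By Lemma~\ref{lem:red}, Theorem~\ref{thm:main} follows from the case $Z=R$ of the next result.

\begin{thm}\label{thm:dom}
Let $f^\circ$ be smooth and projective with connected fibers. Let $X_\Kb\dashrightarrow Z$ be a dominant rational map to a smooth projective variety over $\Kb$ with a good minimal model. If $\Var(Z)>0$, then there is an invertible $\sL\subset\Omega^q_S(\log D)$ with $\kappa(\sL)\ge q\ge\Var(Z)$.
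\end{thm}
\begin{proof}
\emph{Step 1: The form $\omega$.} Put $p=\dim Z$. We may assume that $Z$ is defined over a field $L$ as in Part~1, with $v=\Var(Z)$. Spread it out to a fibration $g:\mathcal Z\to M$ of projective manifolds, with $M$ high. After a further cover of $M$ and a birational change of $\mathcal Z$, we may assume that $g$ is semistable over an open set $M^\circ$ whose complement has codimension $\ge2$. Over $M^\circ$ we then have $\omega_{\mathcal Z/M}=\Omega^p_{\mathcal Z/M}(\log)$.

The fibration $g$ has maximal variation and its geometric generic fiber has a good minimal model. By \cite[Thm.~1.1]{Kaw85}, the line bundle $\sA:=\det g_*\omega^m_{\mathcal Z/M}$ is big for some $m>0$. We may assume that $g_*\omega^m_{\mathcal Z/M}$ is locally free on $M^\circ$. If $r$ is $m$ times its rank, then on $M^\circ$ there is an inclusion
$$\sA^m\hookrightarrow(g_*\omega^m_{\mathcal Z/M})^{\otimes r}.$$
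Let $a\neq0$ be a rational section of $\sA$, and let $0\ne s\in H^0(Z^r,\omega^m_{Z^r})$ be the image of $a^m$. Choose a connected smooth projective $Y$ over $L$, generically finite over $Z^r$, on which $s$ has an $m$-th root. That root is a non-zero regular $n$-form $\omega$ on $Y$, where $n=rp$. We will apply Proposition~\ref{prop:crit} with $j=0$.

\emph{Step 2: Pulling back $s$.} Let $K'$ be large and $P\subset S'$ a prime divisor. As $M$ is high, we may assume that $\rho(T)\subset M^\circ$ and that $g$ is smooth over $\rho(T\setminus P)$. Put $s_P:=\omega_P^m$. It is the image of a generator of $\rho^*\sA^m$, and so is an $\O_T$-linear combination of products of local sections of $g_*\omega^m_{\mathcal Z/M}$.

Let $V\to T$ be log smooth, with a rational map from its generic fiber to $Z^r$. The resulting $r$ maps $V\dashrightarrow\mathcal Z$ are defined in codimension one, and they pull back relative logarithmic forms to relative logarithmic forms. Therefore
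\begin{equation}\label{eq:reg}
s_P\text{ pulls back to a regular section of }\Omega^n_{V/T}(\log)^{\otimes m}.
\end{equation}

\emph{Step 3: Lifting.} A rational section of a vector bundle on a normal variety is regular as soon as its $m$-th tensor power is. If $\gamma(P)\subset D$, let $W$ be a log smooth model of $Y_{K'}$. Then \eqref{eq:reg} for $V=W$ shows that $\omega_P$ lifts.

If $\gamma(P)\not\subset D$, take $V=X^r\times_{S^\circ}T$. It is smooth over $T$, so $\Omega^1_{V/T}(\log)=\Omega^1_{V/T}$. Its generic fiber dominates $Z^r$. Choose a compositum of $\C(V)$ and $K'(Y)$ over $K'(Z^r)$. Let $W$ be a log smooth model of it that maps to $V$ and whose generic fiber maps to $Y$. In Construction~\ref{con:seq}, $\sF$ is the pull-back of $\Omega^1_{V/T}$. Since $W\to V$ is generically finite, $\omega_P$ is a rational section of $\bigwedge^n\sF$. Its $m$-th power is regular by \eqref{eq:reg}, so $\omega_P$ lifts.
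\end{proof}

\section{Rational quotients of general type}\label{sec:gt}

\subsection{The critical values do not move}

\begin{prop}\label{prop:critval}
Let $S^\circ$ be special and $R_0$ a complex projective manifold of general type. Let $\psi:X^\circ\dashrightarrow R_0$ be dominant on the general fiber of $f^\circ$. Then there is a dense open $R^\circ\subset R_0$ such that
$$(\psi,f^\circ):\psi^{-1}(R^\circ)\to R^\circ\times S^\circ$$
is a projective morphism whose critical values meet every $\{y\}\times S^\circ$ in codimension at least two.
\end{prop}
\begin{proof}
Resolve $\psi$ by smooth blow-ups. The fibers of the resolution are rationally chain connected. Hence the image in $R_0$ of the fibers over the indeterminacy locus is covered by rational curves, and is not dense. This gives projectivity over some $R^\circ$, without using specialness.

It remains to exclude a prime divisor $\mathcal D\subset R^\circ\times S^\circ$ of critical values that dominates $R_0$. Suppose that one exists, and put $p=\dim R_0$. A point is critical exactly if it is critical for the restriction of $\psi$ to its fiber of $f^\circ$. So $p>0$, and by Sard's theorem $\mathcal D$ dominates $S^\circ$. Let $V\subset X^\circ$ be the closure of a component of the critical locus dominating $\mathcal D$. Let $Z\subset(R_0)_\Kb$ be the closure of a component of $\mathcal D_\Kb$. It is a prime divisor that lies in no divisor defined over $\C$.

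\emph{Step 1: The form $\omega$.} For $m\gg0$, restriction of $H^0(R_0,\omega^m_{R_0})\otimes\Kb$ to $Z$ has non-zero image. It also has non-zero kernel, since $\omega_{R_0}$ is big. The kernel contains no non-zero vector defined over $\C$, so it is a non-constant $\Kb$-point of a Grassmannian. Let $L$ be the algebraic closure of the residue field of that point. The divisor $Z$ is a component of the base locus of the kernel, and is therefore defined over $L$.

Choose a model $M$ that maps to the Grassmannian, and let $\sQ$ be the pull-back of the universal quotient. Then $\sA=\det\sQ$ is big. Let $a\ne0$ be a rational section of $\sA$, and put $r=m\rk\sQ$. Under $\sA^m\hookrightarrow\sQ^{\otimes r}$, the element $a^m$ gives a non-zero section $s$ of $(\omega_{R_0}^{\boxtimes r})^m$ on $Z^r$. Choose a connected smooth projective $Y$ over $L$, generically finite over $Z^r$, on which $s$ has an $m$-th root $\sigma$.

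Spread $Y$ out over a model of $L$. Each of its $r$ projections to $R_0$ has rank at most $p-1$ on the fibers. The pull-back of a $p$-form thus vanishes in $\mathrm{gr}^0$ and defines an element of $\mathrm{gr}^1=\Omega_L\otimes\Omega^{p-1}_{Y/L}$. This map from the pull-back of $\omega_{R_0}$ is non-zero, since the family of divisors $Z$ dominates $R_0$. The product of the $r$ maps sends $\sigma$ to
$$0\ne\omega\in\Omega_L^{\otimes r}\otimes H^0(Y,\Omega^n_{Y/L}),\qquad n=r(p-1).$$

\emph{Step 2: Lifting.} Fix $P\subset S'$ and put $\sigma_P=z^{-\ord_P\rho^*a}\sigma$. Since $H^0(R_0,\omega_{R_0}^m)$ generates $\sQ$, the section $\sigma_P^m$ is an $\O_T$-linear combination of products $\eta_1\boxtimes\dots\boxtimes\eta_r$ of global $m$-canonical forms on $R_0$.

Suppose that $\gamma(P)\not\subset D$. Choose a log smooth $W$ whose generic fiber maps onto $Y$, together with dominant morphisms $\pi_1,\dots,\pi_r:W\to V$ lifting the projections to $Z$. These define $W\to X^r$, and $\sF=\bigoplus\pi_i^*\Omega^1_{X^\circ/S^\circ}$.

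As $X^\circ$ is smooth, each $\psi^*\eta_i$ is a regular section of $(\Omega^p_{X^\circ})^{\otimes m}$. At a general point of $V$, the map $\psi^*\omega_{R_0}\to\Omega^p_{X^\circ/S^\circ}$ vanishes. So $\psi^*\eta_i|_V$ lies in the $m$-th tensor power of the subbundle $\ker(\Omega^p_{X^\circ}\to\Omega^p_{X^\circ/S^\circ})$. Passing to $\mathrm{gr}^1$ gives a regular section of
$$\bigl(h^*\sG\otimes\pi_i^*\Omega^{p-1}_{X^\circ/S^\circ}\bigr)^{\otimes m}.$$
Multiplying over $i$, we see that $\sigma_P$ defines a rational section of $h^*\sG^{\otimes r}\otimes\bigwedge^n\sF$ with regular $m$-th power. This section is thus regular. It maps to $\omega_P$ by functoriality of the filtration.

If $\gamma(P)\subset D$, take a log smooth model $W$ of $Y_{K'}$. Pull the $\eta_i$ back to $\Omega^p_W(\log)^{\otimes m}$ and repeat the argument with the filtration given by \eqref{eq:log}.

Thus every $\omega_P$ lifts. By Proposition~\ref{prop:crit}, $S^\circ$ is not special, a contradiction.
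\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}

We first recall some facts about a smooth projective geometrically connected variety over a field $k$ of characteristic zero. A Galois-invariant divisor class has an \emph{obstruction} in $\Br k$, which vanishes exactly if the class comes from a line bundle. Obstructions are compatible with pull-back. They are killed by the number of sections of the class, and they vanish if there is a rational point.

\begin{fact}[\cite{Isk79,Blu10}]\label{fact:surf}
A minimal geometrically rational surface with $c_1^2\ge5$ is rational, or birational to the product of a conic and $\P^1$, or a form of $\P^2$, of $\P^1\times\P^1$, or of the sextic del Pezzo surface. The conic, respectively the form, is determined by the Galois action on the Picard lattice and by the obstructions of divisor classes over their fields of definition.
\end{fact}

By Lemma~\ref{lem:red} we may assume that $S^\circ$ is special. By Theorem~\ref{thm:main}, $R$ is birational to $(R_0)_\Kb$ for a complex projective manifold $R_0$ of general type.

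\emph{Step 1: Trivializing the quotient.} The rational quotient is canonical and $\mathrm{Bir}(R_0)$ is finite. So there are a finite Galois extension $K'/K$, whose group acts faithfully and birationally on $R_0$, and an equivariant map $\psi:X^\circ\times_SS'\dashrightarrow R_0$. Work over the smooth locus of $\gamma^{-1}(S^\circ)$. As in the first paragraph of the previous proof, the general fiber of $\psi$ is proper over that locus, and so surjects onto it. Thus $\psi$ is dominant on the preimage of each prime divisor $P$. The inertia group of $P$ acts trivially on this preimage, hence on $R_0$, and is therefore trivial. By purity, $\gamma$ is \'etale over $S^\circ$. By Fact~\ref{fact:Cam} we may assume that $K'=K$.

Proposition~\ref{prop:critval} now gives a smooth projective family $\mathcal X\to U$ of rationally connected varieties, birational to $X^\circ$. Here $U\subset R^\circ\times S^\circ$ is open, and its complement has codimension $\ge2$ in each $\{y\}\times S^\circ$.

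\emph{Step 2: Constant invariants.} Call an object over $\Kb$ \emph{constant} if it comes from $\C$ by base change. Let $N$ be a smooth complex variety. Then finite \'etale covers and Brauer classes on $N_\Kb$ are constant, because $\pi_1$ and $H^2(-,\mu_l)$ do not change under extension of algebraically closed fields of characteristic zero. By purity this remains true after removing a closed subset of codimension $\ge2$. In particular it holds on $U_\Kb$ and on its finite \'etale covers.

A variety over $\Kb(N)$ that is determined by constant invariants of this kind is itself constant. Indeed, a general specialization to $\C$ has the same invariants. Since a conic is determined by its Brauer class, we are done if $\mathcal X\to U$ has relative dimension $\le1$.

\emph{Step 3: Families of rational surfaces.} Run the minimal model program over $U$. By Kawamata--Viehweg vanishing, each extremal contraction has flat target and restricts on every fiber to the contraction of a $K$-negative face. A birational step thus contracts disjoint $(-1)$-curves in each fiber, and preserves smoothness. So we may assume that $\mathcal X\to U$ is a smooth family of del Pezzo surfaces, or a conic bundle over a smooth family of conics $\mathcal C\to U$. In the second case the discriminant is \'etale over $U$, since the fibers of $\mathcal X\to U$ are smooth.

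The Picard lattices form a local system on $U$ with finite monodromy. The obstructions are Brauer classes on the associated \'etale covers. By Step~2 these data are constant, and then so are those of any blow-down of the generic fiber. If $c_1^2\ge5$, Fact~\ref{fact:surf} finishes the proof.

Let $c_1^2\le4$. On a finite \'etale Galois cover $U'\to U$, mark the del Pezzo surfaces, respectively order the at least four points of the discriminant. The marked surface, respectively the pointed conic, has no automorphisms and is determined by cross-ratios $U'\to\P^1\setminus\{0,1,\infty\}$. For a blow-up of the plane, take the cross-ratios of the lines that join the first, or the second, blown-up point to the others.

Each component of the preimage of $\{y\}\times S^\circ$ in $U'$ agrees in codimension one with a finite \'etale cover of $S^\circ$, which is special. A cross-ratio $\lambda$ takes a single value there. Otherwise $d\lambda/\lambda$ and $d\lambda/(\lambda-1)$ would span a line bundle of logarithmic $1$-forms with $\kappa\ge1$. Hence the cross-ratios are algebraic over $\C(R_0)$.

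The cover $U'_\Kb\to U_\Kb$ is constant, so the marked object over it is constant. Its descent datum consists of uniquely determined isomorphisms and is constant too. This settles the del Pezzo case. In the other case, $\mathcal C$ and the discriminant are constant. The conic bundle is smooth over the complement of the discriminant, and Step~2 shows that it is birationally constant. In all cases $\Var(f^\circ)=0$. \qed

\section{Optimality}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} using sextic del Pezzo surfaces with a fixed anticanonical curve, as in \cite{Mer82,FMW97}. These degenerate in two independent ways, compare \cite{Kuz21}, and we move one discriminant past the other. The idea of detecting variation at a degenerate fiber is borrowed from \cite{Shi19}.

\subsection{A family of sextic del Pezzo surfaces}

Let $(F,o)$ be an elliptic curve. Fix subgroups $\Gamma_1,\Gamma_2\subset F$ of orders $2$ and $3$, and put $\Gamma=\Gamma_1\times\Gamma_2$. Let
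$$\Theta=\{(c,p_1,p_2,p_3)\in F^4:p_1+p_2+p_3=0\}.$$
The group $G=\{\pm1\}\times\mathfrak S_3$ acts on $c$ by sign and permutes the $p_i$, with quotient $\P^1\times\P^2$. The \emph{walls} are the divisors $2c=0$ and $p_i=p_j$, and their images.

Let $\tau\in\Gamma$ act by $(c,p_i)\mapsto(c+3\tau,p_i+2\tau)$. This commutes with $G$, and $\Gamma_i$ acts on the factor $\P^i$ only. Its fixed points there are given by $2c\in\Gamma_1\setminus\{o\}$, respectively by the cosets of $\Gamma_2$ in $F[3]$. There are $i+1$ of them, all off the walls. We take them as coordinate points.

Given $(c,p)\in\Theta$, embed $F$ in the plane by $\O_F(c+2o)$. Blow up the three points $c-p_i$ successively, on the strict transform of $F$. This yields a smooth family $\cY\to\Theta$ of weak del Pezzo surfaces with anticanonical curve $F$. Translation on $F$ extends to an action of $\Gamma$ on $\cY$. Let $\ell$ be the line class and $e_i$ the exceptional classes. Then $\ell$, $2\ell-\sum e_i$ and $\ell-e_i$ restrict to divisor classes on $F$ with sums $c$, $-c$ and $p_i$.

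\begin{prop}\label{prop:W}
The relative anticanonical model of $\cY$ is the pull-back of a flat projective $\Gamma$-equivariant family $\cW\to\P^1\times\P^2$. Off the walls, this family is smooth and contains the constant curve $F$. Near each point of $\cW$, it is analytically pulled back from one of the two factors.
\end{prop}
\begin{proof}
A $(-2)$-curve is disjoint from $F$ and has class $\ell-\sum e_i$ or $e_i-e_j$. It thus occurs only over the wall $2c=0$, respectively $p_i=p_j$.

Off the walls, the second blow-down to the plane has parameters $(-c,p)$. So fibers over one $G$-orbit are isomorphic by a map that is the identity on $F$. This map is unique, because an automorphism fixing $F$ pointwise preserves $\ell$ and fixes a plane cubic pointwise. We obtain an action of $G$ off the walls, commuting with $\Gamma$.

The group $\mathfrak S_3$ commutes with the map to the plane, which depends only on $c$. The sign change commutes with the map to $\P^1\times\P^1$ given by $\ell-e_i$ and $\ell-e_j$, whose target depends only on $p$. The first map is birational on all fibers, and the second on all fibers with $p_i\ne p_j$. Hence $G$ acts on $\cY$ by isomorphisms in codimension one, and each reflection acts trivially on the general fibers over its wall.

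So $G$ acts on the direct images of the sheaves $\omega_{\cY/\Theta}^{-m}$, which are locally free and commute with base change. Stabilizers in $G$ are generated by reflections, and so act trivially on the fibers of these bundles. By Kempf's descent lemma the anticanonical algebra descends. This defines $\cW$.

We check the last statement over $\Theta$ first. The two kinds of $(-2)$-curves are orthogonal, so they give distinct singular points. Near a point of the first kind the family is $xy+w^2=\delta$, for a function $\delta$ on $\Theta$. It vanishes only where a curve of that class persists, that is, on a smooth germ $c=c_0$. After rescaling $x$ and $w$, the function $\delta$ is a power of $c-c_0$. For the second kind, choose local coordinates on the plane in which $F$ is an axis, parametrized by the difference with $c$ in the group law. The centers of the blow-ups then depend only on $p$. In both cases the germ is trivial along one factor of $\Theta$.

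Now let $\Phi=0$ be a local equation of $\cW$ in $\C^3\times\P^1\times\P^2$. Let $\xi$ be a coordinate vector field on the quotient of the trivial factor. It lifts to $\cW$ exactly if $\xi(\Phi)$ vanishes in $\O/(\Phi,\Phi_x,\Phi_y,\Phi_w)$. Over $\Theta$, this module is flat over the trivial factor. If $J$ is the Jacobian of the quotient map on that factor, then $J\xi$ is regular and lifts. So $J\xi(\Phi)=0$, and hence $\xi(\Phi)=0$, in the module over $\Theta$. By faithful flatness $\xi$ lifts to $\cW$. Integrating these lifts gives the claim.
\end{proof}

\subsection{Twisting}

Let $C$ be a projective curve of genus at least two, with connected \'etale $\Gamma_i$-covers $C_i\to C$. Pull back a line bundle of large degree $b$, prime to $6$, to $C_i$. One general section from each eigenspace defines a non-degenerate equivariant morphism $\varphi_i:C_i\to\P^i$ of degree $(i+1)b$. The curves can be chosen before $F$, so we may assume that all maps $C_i\to F$ are constant. The wall in $\P^2$ is birational to $F$, and so does not contain $\varphi_2(C_2)$.

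Put $k=\C(C\times C)$. Pull $\cW$ back by $\varphi_1\times\varphi_2$ and divide by $\Gamma$. The generic fiber is a sextic del Pezzo surface over $k$, containing a twist $F_k$ of $F$.

\begin{lem}\label{lem:obs}
On this surface, $\ell$ and $\ell-e_1$ are defined over extensions $k_1$ and $k_2$ of $k$ of degrees $2$ and $3$. Their obstructions $\beta_1\in\Br k_1$ and $\beta_2\in\Br k_2$ have orders $3$ and $2$.
\end{lem}
\begin{proof}
Let $C_1'\to C_1$ and $C_2'\to C_2$ be the normalized covers, of degrees $2$ and $3$, on which $c$, respectively $p_1$, is defined. This coordinate is a map $h:C_i'\to F$ of degree $(i+1)b$, finite because $\varphi_i$ is non-degenerate. No component of $C_i'$ can be isomorphic to $C_i$, so $C_i'$ is irreducible. With $\{i,j\}=\{1,2\}$, the field $k_i$ is the function field of $(C_i'\times C_j)/\Gamma$.

The two classes have $3$ and $2$ sections, so it suffices to show that $\beta_i\neq0$. Otherwise, restriction to $F_k$ gives a $\Gamma$-invariant line bundle $\mathscr M$ on $F\times C_i'\times C_j$ whose restrictions to the copies of $F$ have sum $h$. For $(x,y)\in F\times C_j$, let $\nu(x,y)\in F$ be the sum of the divisor class $h_*(\mathscr M|_{\{x\}\times C_i'\times\{y\}})$. It is independent of $y$, by the choice of $F$.

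By the seesaw theorem, $\mathscr M|_{F\times C_i'\times\{y\}}$ differs from the graph of $h$ by pull-backs from the factors. Therefore $\nu=(\deg h)x+\mathrm{const}$. The group $\Gamma_j$ acts trivially on $C_i'$, so $\nu$ is $\Gamma_j$-invariant. This is impossible, because $\deg h$ is prime to $|\Gamma_j|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\emph{Step 1: Construction.} Write $\varphi_i=(z_0:z')$, where $z'$ stands for the last $i$ coordinates. Choose a rational function $g_i$ on $C$ with poles below all points where $z_0=0$ or $z'=0$. Define
$$\psi_i:C_i\times\A^1\to\P^i,\qquad(y,u)\mapsto(\lambda z_0:z'),\qquad\lambda=1+\frac1{g_i(y)+u}.$$
This is an equivariant morphism, since $\lambda=1$ where $z_0=0$ or $z'=0$. It tends to $\varphi_i$ as $u\to\infty$, and it equals the first coordinate point at $u=-g_i$.

Blow up points of $C\times\P^1$ over $u=\infty$ to obtain a surface $Z_i$ such that $\psi_i$ extends to $Z_i\times_CC_i$. The projection $u_i:Z_i\to\P^1$ is smooth over $\A^1$, and its fiber over $\infty$ has snc support. As $\partial/\partial u$ vanishes at $\infty$, it lifts locally to $Z_i$.

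Pull $\cW$ back by $\psi_1\times\psi_2$ and divide by $\Gamma$, obtaining $\cW'\to Z_1\times Z_2$. Set
$$\mathcal V:=\{u_2=u_1+t\}\subset\cW'\times\A^1_t .$$
This variety is projective over $\A^1$ with irreducible five-dimensional fibers. By Proposition~\ref{prop:W}, near every point one of the fields $\partial_t+\partial_{u_2}$ and $\partial_t-\partial_{u_1}$ lifts to $\cW'\times\A^1$. Both are tangent to $\mathcal V$.

Let $X'\to\mathcal V$ be the functorial resolution. It is projective, and local flows lift to it \cite[Ch.~3]{Kol07}. So $\partial_t$ lifts locally to $X'$, and $X'\to\A^1$ is smooth. Put $X^\circ=X'\times\P^{d-3}$. The rational quotient is $C\times C$.

\emph{Step 2: The surfaces in the family.} Over $k$, the space $\cW'$ is a family of surfaces $W(u_1,u_2)$ over $\P^1_k\times\P^1_k$. Let $U_i\subset\P^1_k$ be the open set that maps off the walls. It contains $\infty$ and $-g_i$. Over $U_1\times U_2$ the surfaces are smooth and contain $F_k$.

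Obstructions can be computed on $F_k$. Hence that of $\ell$ depends only on $u_1$, and that of $\ell-e_1$ only on $u_2$. They are Brauer classes $\tilde\beta_i$ on finite \'etale covers of $U_i$, and $\tilde\beta_i$ restricts to $\beta_i$ over $\infty$.

Let $k'=\C(C_1\times C)$, of degree $2$ over $k$. Over $k'$ and at $u_1=-g_1$, the coordinate $c$ is a constant. The class $\ell|_{F_k}$ then comes from the function field of the second factor $C$, and is unobstructed by Tsen's theorem. So $\ell$ defines a birational morphism from $W(-g_1,t-g_1)$ to $\P^2$ over $k'(t)$. In the same way, let $k''=\C(C\times C_2)$, of degree $3$. The classes $\ell-e_1$ and $\ell-e_2$ make $W(-g_2-t,-g_2)$ birational to $\P^1\times\P^1$ over $k''(t)$.

\emph{Step 3: Variation.} Suppose that $\Var(f^\circ)=0$. Then the family becomes birationally trivial over a finite extension of $\C(t)$. Embed that extension in $\C((s))$ so that $t$ has a pole. The trivialization respects the rational quotient, and $\mathrm{Bir}(C\times C)$ is finite. Thus there is a smooth projective $k$-variety $V_0$ that is birational over $k((s))$ to the product of $\P^{d-3}$ with the total space of the surfaces $W(u,u+t)$.

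By Step~2 and the Lang--Nishimura lemma, $V_0$ has points over $k'((s))$ and $k''((s))$, and hence over $k'$ and $k''$. These have coprime degrees, so $\Br k_i\to\Br k_i(V_0)$ is injective for $i=1,2$.

Put $k_0=k(V_0)$. The smooth variety $V_0$ has a $k_0$-point, so its $k_0((s))$-points are Zariski dense. Hence some $W(u,u+t)$ with $u\in k_0((s))$ and $(u,u+t)\in U_1\times U_2$ has a $k_0((s))$-point. Both obstructions vanish on this surface.

Since $t$ has a pole, so does one of $u_1=u$ and $u_2=u+t$. Say $u_i$ has a pole. It then defines a $k_0[[s]]$-point of $U_i$ that specializes to $\infty$. The class $\tilde\beta_i$ pulls back to an element of $\Br\bigl(k_i(V_0)[[s]]\bigr)$ that vanishes on the fraction field, and is therefore zero. So $\beta_i$ vanishes in $\Br k_i(V_0)$. By injectivity $\beta_i=0$, contradicting Lemma~\ref{lem:obs}. \qed

\end{document}
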